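\documentclass{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\AD}{\mathsf{AD}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\cs}{2^{\omega}}
\newcommand{\ww}{\omega^{\omega}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\res}{\mathord\upharpoonright}
\newcommand{\conc}{{}^\smallfrown}
\DeclareMathOperator{\dom}{dom}

\title{Regressive Functions and Arithmetic Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Martin's conjecture for regressive functions on the arithmetic degrees.
Under $\AD$, an arithmetically invariant function $f$ with $f(x)\leq_a x$ on a cone
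is either constant on a cone or equivalent to the identity on a cone.
For Borel $f$ this is a theorem of $\ZFC$. In particular the arithmetic form of
Martin's conjecture, which has Borel counterexamples, has none of finite Borel rank.
We also prove the theorem for the reducibilities given by transfinite iterates of the jump.
\end{abstract}

\maketitle

\section{Introduction}

For $\leq$ a reducibility on $\cs$ and $\equiv$ the associated equivalence relation,
a \emph{cone} is a set of the form $\{x\colon p\leq x\}$, and a function
$f\colon\cs\to\cs$ is \emph{invariant} if $x\equiv y$ implies $f(x)\equiv f(y)$.
The first part of Martin's conjecture concerns Turing reducibility. It says that,
under the axiom of determinacy $\AD$, an invariant function either has constant degree
on a cone or satisfies $x\leq f(x)$ on a cone (see \cite{MSS} for a survey).
A basic case is that of the \emph{regressive} functions, those with $f(x)\leq x$ on a cone.
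Here the conjecture says that there is no nontrivial invariant way to pass from a degree
to a smaller one. Slaman and Steel \cite{SS} proved this case, and also the case of
uniformly invariant functions. Lutz and Siskind \cite{LS} later proved the first part
for order-preserving functions. Slaman and Steel asked whether their theorem on regressive
functions holds for the hyperarithmetic degrees, and Lutz \cite{Lutz} showed that it does.

Between these two reducibilities lies arithmetic reducibility: $y\leq_a x$ if
$y\leq_T x^{(n)}$ for some $n$. It behaves quite differently. Slaman and Steel showed that
$\equiv_a$ is a universal countable Borel equivalence relation, and that the arithmetic form
of Martin's conjecture has Borel counterexamples (see \cite{MSS}).
Whether it has a regressive counterexample was left open by \cite{Lutz}, and as far as we know
has remained open. The proofs in \cite{SS} and \cite{Lutz} construct a real in the degree of $x$
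while working against all reductions from $f(x)$ at once. For arithmetic reducibility such
a construction would consult every finite jump of $f(x)$, and could leave the degree of $x$.

We show that there is no regressive counterexample. One consequence is that every
arithmetically invariant Borel function of finite rank is trivial on a cone.

The argument resembles the proof by Crone, Fishman and Jackson \cite{CFJ} that determinacy of
shift-invariant games implies determinacy. In their auxiliary game a move is only declared
in the limit, which lets an invariant payoff read it. They then analyze a strategy by finding
the finite positions at which its declarations become final. We use none of their theorems,
and we work with an invariant function in place of the invariant payoff.
A real $x$ declares its jump $x'$ in the limit, and an arithmetically invariant $f$ cannot
tell $x$ from $x'$. So $f(x)$ must declare $f(x')$, through finitely many limits.
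We study the times at which these declarations become final. If they were bounded above some
position, the jump would be continuous. Hence they can be postponed at will, and three suitable
patterns of postponement code any given real. Only the single reduction from $f(x)$ to $f(x')$
is analyzed, which avoids the difficulty above.

Two ideas are borrowed. The replacement of $f$ by a continuous injection is due to
Lutz \cite{Lutz}, building on \cite{SS}. The coding of a real by the oscillation of three branches
of a superperfect tree is due to Veli\v{c}kovi\'c and Woodin \cite{VW}.
We prove both in the forms that we need.

In \S\ref{sec:reg} we state the main theorem and split it into two parts, which are proved in
\S\ref{sec:closed} and \S\ref{sec:proof}. In \S\ref{sec:general} we extend it to a general class
of reducibilities, which includes hyperarithmetic reducibility.
In \S\ref{sec:finite} we give the consequences for Borel functions of finite rank.

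\section{Regressive Functions}\label{sec:reg}

We work in $\mathsf{ZF}+\mathsf{DC}$ and mention further axioms when they are used.
Outside \S\ref{sec:general}, the words cone, invariant and regressive refer to $\leq_a$.
We say $f$ is \emph{constant on a cone} if there is a real $c$ with $f(x)\equiv_a c$
for all $x$ in a cone.

\begin{theorem}\label{thm:main}
Assume $\AD$. If $f\colon\cs\to\cs$ is invariant and regressive, then either $f$ is constant
on a cone or $f(x)\equiv_a x$ on a cone. For Borel $f$ the same holds in $\ZFC$.
\end{theorem}

The proof is organized around functions $K\colon\cs\to\ww$ whose graph is closed.
Since $\ww$ is not compact, such functions need not be continuous.
For $\sigma\in 2^{<\omega}$ we write $[\sigma]$ for the set of $z\in\cs$ extending $\sigma$.

\begin{definition}
A \emph{position} is a pair $(\sigma,s)\in 2^{<\omega}\times\omega^{<\omega}$.
Positions are ordered by extension in both coordinates. Given $K\colon\cs\to\ww$, let
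\[
N(\sigma,s)=\{z\in[\sigma]\colon s\subseteq K(z)\}.
\]
The position $(\sigma,s)$ is \emph{positive} if $N(\sigma,s)$ is nonmeager.
We write $Q_K$ for the set of positive positions, and regard it as a real.
\end{definition}

Theorem~\ref{thm:main} will follow from two results. The first involves
neither determinacy nor invariance.

\begin{theorem}\label{thm:code}
Suppose $K\colon\cs\to\ww$ has closed graph and there is no $\sigma$ such that $K$ is continuous
on $[\sigma]$. Then for every $r\in\cs$ there are $z_0,z_1,z_2\leq_T Q_K''\oplus r$ with
\[
r\leq_T K(z_0)\oplus K(z_1)\oplus K(z_2).
\]
\end{theorem}

The second produces such a function $K$ from $f$.

\begin{theorem}\label{thm:det}
Assume $\AD$, or assume $\ZFC$ and that $f$ is Borel. Let $f$ be invariant, regressive,
and not constant on a cone. Then for every $r$ in a cone there is $K\colon\cs\to\ww$
with closed graph such that
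\begin{enumerate}
\item there is no $\sigma$ such that $K$ is continuous on $[\sigma]$,
\item $Q_K\leq_a r$,
\item $K(z)\leq_a f(r)$ for every $z\leq_a r$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorems~\ref{thm:code} and~\ref{thm:det}]
Suppose $f$ is not constant on a cone, and let $r$ and $K$ be as in Theorem~\ref{thm:det}.
By (1), Theorem~\ref{thm:code} applies and gives reals $z_0,z_1,z_2$.
By (2) they are arithmetic in $r$, so by (3) each $K(z_i)$ is arithmetic in $f(r)$.
Hence $r\leq_a f(r)$. This holds for all $r$ in a cone, and $f$ is regressive.
\end{proof}

\section{Closed Graphs}\label{sec:closed}

In this section we prove Theorem~\ref{thm:code}, and then show that arithmetic reducibility
is generated by functions with closed graph.

\begin{lemma}\label{lem:pos}
Let $K\colon\cs\to\ww$ have closed graph.
\begin{enumerate}
\item The empty position is positive, and every positive position has positive extensions
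in which both coordinates are arbitrarily long.
\item Every positive position has two incompatible positive extensions.
\item If $(\sigma_k,s_k)$ is an increasing sequence of positive positions and the lengths of
both coordinates tend to infinity, then $K(\bigcup_k\sigma_k)=\bigcup_k s_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The empty position is positive by the Baire category theorem. For large $n$, the set $N(\sigma,s)$
is the countable union of the sets $N(\sigma^*,s^*)$, where $(\sigma^*,s^*)$ extends $(\sigma,s)$
and $|\sigma^*|=|s^*|=n$. This gives (1).

If all positive extensions of a positive position $(\sigma,s)$ were compatible, their first
coordinates would be initial segments of a single real $z$. Every point of
$N(\sigma,s)\setminus\{z\}$ would then lie in one of countably many meager sets $N(\sigma^*,s)$.
So $N(\sigma,s)$ would be meager. This gives (2).

For (3), choose $z_k\in N(\sigma_k,s_k)$. The points $(z_k,K(z_k))$ of the graph converge to
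$(\bigcup_k\sigma_k,\bigcup_k s_k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:code}]
Call a position $(\sigma,s)$ \emph{unsettled} if $(\sigma,s\conc k)$ is positive for infinitely
many $k$. Unsettled positions are positive, and the set of them is computable from $Q_K''$.
The following claim is a category version of the familiar alternative between compact and
superperfect sets \cite{Kechris77}.

\begin{claim}\label{cl:unsettled}
Every positive position has an unsettled extension.
\end{claim}

\begin{proof}
Suppose the positive position $(\sigma,s)$ has none. Let $S$ consist of the initial segments
of $s$ and the $s^*\supseteq s$ for which $(\sigma,s^*)$ is positive.
Then $S$ is a finitely branching tree, so its set of branches $[S]$ is compact.
The graph of $K$ therefore meets $[\sigma]\times[S]$ in a compact set. It follows that
\[
C=\{z\in[\sigma]\colon K(z)\in[S]\}
\]
is compact and that $K\res C$ is continuous. Each point of $N(\sigma,s)\setminus C$ lies in one of
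the meager sets $N(\sigma,s^*)$ with $s^*\supseteq s$ and $s^*\notin S$. So the closed set $C$
is nonmeager, and contains some $[\tau]$. This contradicts the hypothesis on $K$.
\end{proof}

Let $(\sigma,s)$ be unsettled and let $M\in\omega$. Choose $k>M$ with $(\sigma,s\conc k)$ positive,
lengthen this position by Lemma~\ref{lem:pos}(1), and apply Claim~\ref{cl:unsettled}.
We obtain an unsettled extension $(\sigma^*,s^*)$ of $(\sigma,s)$ such that
\begin{equation}\label{eq:advance}
s^*(|s|)>M,\qquad |s^*|>M,\qquad |\sigma^*|>M.
\end{equation}

We build three increasing sequences of unsettled positions, with second coordinates
$a_k$, $b_k$ and $c_k$. Start with any three unsettled positions for which $|a_0|,|b_0|<|c_0|$.
To \emph{advance} one of the sequences means to extend its last position by the first
unsettled position, in a fixed enumeration, that satisfies \eqref{eq:advance}.
Here $M$ is the least number exceeding the length and all entries of every second coordinate
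chosen so far, in any of the three sequences. Round $k$ is as follows.
\begin{itemize}
\item If $r(k)=1$, advance $b$, then $a$, then $c$.
\item If $r(k)=0$, advance $a$, then $b$, then $c$.
\end{itemize}
This defines $a_{k+1}$, $b_{k+1}$ and $c_{k+1}$. Let $z_0,z_1,z_2$ be the unions of the first
coordinates in the three sequences, and let $a,b,c$ be the unions of the second coordinates.
The construction is computable from $Q_K''\oplus r$, so the $z_i$ are as well.
By Lemma~\ref{lem:pos}(3),
\[
K(z_0)=a,\qquad K(z_1)=b,\qquad K(z_2)=c.
\]

It remains to compute $r$ from $a\oplus b\oplus c$. For $u\in\ww$ put
$\hat u(n)=\max_{i\leq n}u(i)$, and let
\[
D=\{n\colon \hat c(n)>\max(\hat a(n),\hat b(n))\}.
\]
Put $\ell_k=\min(|a_k|,|b_k|)$ and $n_k=|c_k|$. By construction
$|a_k|,|b_k|<n_k<\ell_{k+1}$.

In round $k$, one of $a$ and $b$ receives at coordinate $\ell_k$ an entry larger than every entry
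of $c_k$. So no $n$ with $\ell_k\leq n<n_k$ is in $D$. The entry $c(n_k)$ is larger than every entry
of $a_{k+1}$ and $b_{k+1}$. So every $n$ with $n_k\leq n<\ell_{k+1}$ is in $D$.
Thus $n_0<n_1<\cdots$ are exactly the numbers $n>\ell_0$ with $n\in D$ and $n-1\notin D$,
and this sequence is computable from $a\oplus b\oplus c$.

Suppose $r(k)=1$. Then $a(|a_k|)$ is larger than every entry of $b_{k+1}$.
Since $|a_k|<n_k<|b_{k+1}|$, we get $\hat a(n_k)>\hat b(n_k)$.
Symmetrically, if $r(k)=0$ then $\hat b(n_k)>\hat a(n_k)$. Hence $r\leq_T a\oplus b\oplus c$.
\end{proof}

We turn to the jump. Let $\Phi_e$ be the $e$th Turing functional. A real $u\in\ww$ declares the
$e$th digit of $u'$ in the limit, by saying $0$ until the computation $\Phi_e(u)(e)$ halts and $1$
afterwards. We record the time at which this declaration becomes final:
\[
w(u)(e)=\begin{cases}
t+1 & \text{if $\Phi_e(u)(e)$ halts in exactly $t$ steps,}\\
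0 & \text{if $\Phi_e(u)(e)$ does not halt.}
\end{cases}
\]
For $x\in\cs$ let $J_0(x)=x$ and $J_{n+1}(x)=J_n(x)\oplus w(J_n(x))$.
Let $\cJ=\{J_n\colon n\in\omega\}$.

\begin{lemma}\label{lem:J}
The family $\cJ$ has the following properties.
\begin{enumerate}
\item For $x\in\cs$, we have $y\leq_a x$ if and only if $y\leq_T J(x)$ for some $J\in\cJ$.
\item Every $J\in\cJ$ has closed graph.
\item If $J\in\cJ$ and $H\colon\cs\to\cs$ is computable from $p$, then $Q_{J\circ H}\leq_a p$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $w(u)\equiv_T u'$ uniformly in $u$. So $J_n(x)\equiv_T x^{(n)}$ uniformly in $x$,
which gives (1).

Halting in exactly $t$ steps is a clopen condition on $u$, and not halting is a closed condition.
So $w$ has closed graph. Since $J_{n+1}(x)=u\oplus v$ if and only if $u=J_n(x)$ and $v=w(u)$,
(2) follows by induction.

For (3), let $J=J_n$. The sets $N(\sigma,s)$ for $J\circ H$ are $\Sigma^0_{n+1}(p)$, uniformly in
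$(\sigma,s)$. It is therefore enough to check that ``$A$ is nonmeager in $[\sigma]$'' is a
$\Sigma^0_k(p)$ relation of $\sigma$ and an index for a $\Sigma^0_k(p)$ set $A$.
For $k=1$ the relation says that $A$ meets $[\sigma]$. Suppose $A=\bigcup_j B_j$ with the $B_j$
uniformly $\Pi^0_k(p)$. By the Baire property, $A$ is nonmeager in $[\sigma]$ if and only if there
are $j$ and $\tau\supseteq\sigma$ such that the complement of $B_j$ is meager in $[\tau]$.
By induction this is $\Sigma^0_{k+1}(p)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

What remains is Theorem~\ref{thm:det}. Throughout this section we assume $\AD$, or else
$\ZFC$ and that $f$ is Borel.

A perfect tree $T\subseteq 2^{<\omega}$ is \emph{pointed} if each of its branches computes $T$.
We write $z\mapsto T(z)$ for the canonical homeomorphism of $\cs$ onto $[T]$.
This map is computable from $T$, and for pointed $T$ we have $T(z)\equiv_T T\oplus z$.
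Determinacy enters only through the following result of Martin
(\cite{Martin68}; see also \cite{MSS}). Its Borel case uses Borel determinacy \cite{Martin75}.

\begin{theorem*}[Martin]
Assume $\AD$. Every function $\pi\colon\cs\to\omega$ is constant on the branches of some
pointed tree. For Borel $\pi$ this holds in $\ZFC$.
\end{theorem*}

A pointed tree has branches in every cone. So if countably many sets $A_i$ cover a cone,
one of them contains all branches of a pointed tree. To see this, let $\pi(x)=i+1$ for the least
$i$ with $x\in A_i$, and $\pi(x)=0$ if there is no such $i$. In both of our applications the sets
$A_i$ are Borel when $f$ is.

For a finite sequence $s$, let $\Phi_e(s)$ be the finite initial segment of output that $\Phi_e$
produces from the oracle $s$ in $|s|$ steps. Thus $\Phi_e$ is monotone on finite sequences.

\begin{lemma}\label{lem:cont}
Let $f$ be invariant, regressive, and not constant on a cone. Then there is a continuous injection
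$F\colon\cs\to\cs$ such that $F(x)\equiv_a f(x)$ on a cone.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:J}(1), the sets $\{x\colon f(x)=\Phi_e(J(x))\}$, for $J\in\cJ$ and $e\in\omega$,
cover a cone. So there are $J$, $e$ and a pointed tree $T$ such that $f(x)=\Phi_e(J(x))$
for all $x\in[T]$. Let $K(z)=J(T(z))$. By Lemma~\ref{lem:J}, $K$ has closed graph and $Q_K\leq_a T$.

Call a positive position \emph{inert} if $\Phi_e(s_0)$ and $\Phi_e(s_1)$ are compatible for any
two of its positive extensions $(\sigma_0,s_0)$ and $(\sigma_1,s_1)$.
We choose positive positions $(\sigma_t,s_t)$ for $t\in 2^{<\omega}$. The positions for $t\conc0$
and $t\conc1$ are to be incompatible extensions of the position for $t$, with both coordinates
longer than $t$. If there is an inert position, we start from it. If there is none, we start from
the empty position and also require that $\Phi_e(s_{t\conc0})$ and $\Phi_e(s_{t\conc1})$
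be incompatible. In either case suitable extensions exist by Lemma~\ref{lem:pos}(1) and~(2).
We take the first ones found, so that the whole family is computable from $Q_K$.

For $x\in\cs$ let $S(x)=\bigcup_n\sigma_{x\res n}$. By Lemma~\ref{lem:pos}(3) we have
$K(S(x))=\bigcup_n s_{x\res n}$. Hence the function
\[
F(x)=f(T(S(x)))=\Phi_e\Bigl(\bigcup_n s_{x\res n}\Bigr)
\]
is continuous. It is constant if we started from an inert position, and injective otherwise.

Suppose $T\leq_a x$, and let $y=T(S(x))$. Then $y\leq_T T\oplus Q_K\oplus x$, so $y\leq_a x$.
Conversely, $y$ computes $T$ and $S(x)$. Also $Q_K\leq_a T$ and $K(S(x))=J(y)\leq_a y$.
Since sibling positions are incompatible, $x$ is computable from $S(x)\oplus K(S(x))\oplus Q_K$.
So $x\leq_a y$. By invariance, $F(x)=f(y)\equiv_a f(x)$.

Thus $F(x)\equiv_a f(x)$ on the cone above $T$. As $f$ is not constant on a cone,
$F$ is not constant, and so it is injective.
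\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Let $F$ be given by Lemma~\ref{lem:cont}, with $F(x)\equiv_a f(x)$ whenever $p_0\leq_a x$.
For such $x$ we have $x'\equiv_a x$, and therefore
\[
F(x')\equiv_a f(x')\equiv_a f(x)\equiv_a F(x).
\]
So the sets $\{x\colon F(x')=\Phi_e(J(F(x)))\}$, for $J\in\cJ$ and $e\in\omega$, cover a cone.
By Martin's theorem there are $J$, $e$ and a pointed tree $T$ such that
\begin{equation}\label{eq:jump}
F(x')=\Phi_e(J(F(x)))\qquad\text{for all }x\in[T].
\end{equation}
Here it matters that $T$ is pointed in the sense of Turing reducibility.

Fix $p\in\cs$ which computes $p_0$, $T$ and the continuous function $F$.
Let $r\in\cs$ satisfy $p\leq_a r$, and put $q=r\oplus p$. Then $q\equiv_a r$. Define
\[
G(z)=T(z\oplus q),\qquad K(z)=J(F(G(z))).
\]
Then $G(z)\in[T]$ and $G(z)\equiv_T z\oplus q$ for every $z$. The function $F\circ G$ is computable
from $q$. By Lemma~\ref{lem:J}, $K$ has closed graph and $Q_K\leq_a q$. This proves (2).

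For (3), let $z\leq_a r$. Then $G(z)\equiv_a r$, and in particular $p_0\leq_a G(z)$. Hence
\[
K(z)\leq_a F(G(z))\equiv_a f(G(z))\equiv_a f(r).
\]

For (1), suppose $K$ is continuous on $[\sigma]$. Since $F$ is a continuous injection on a compact
space, $F^{-1}$ is continuous on the range of $F$. By \eqref{eq:jump},
\[
G(z)'=F^{-1}(\Phi_e(K(z))).
\]
So $z\mapsto G(z)'$ is continuous on $[\sigma]$, and is therefore computable on $[\sigma]$ from some
real $d\in\cs$. Taking $z=\sigma\conc d$ gives
\[
G(z)'\leq_T z\oplus d\leq_T z\leq_T G(z).
\]
No real computes its own jump, so this is a contradiction.
\end{proof}

\section{Jump Reducibilities}\label{sec:general}

The proof used only a few properties of $\leq_a$, which we now isolate.

\begin{definition}\label{def:jr}
A preorder $\leq$ on $\ww$ is a \emph{jump reducibility} if it contains $\leq_T$,
we always have $x'\leq x$, we have $y_0\oplus y_1\leq x$ whenever $y_0,y_1\leq x$, and there is a
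countable family $\cJ$ of partial functions from $\cs$ to $\ww$ with the following properties.
\begin{enumerate}
\item For $x\in\cs$, we have $y\leq x$ if and only if $y\leq_T J(x)$ for some $J\in\cJ$
defined at $x$.
\item The graph of each $J\in\cJ$ is relatively closed in $\dom(J)\times\ww$.
\item If $J\in\cJ$ and $H\colon\cs\to\dom(J)$ is computable from $p$, then $Q_{J\circ H}\leq p$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:general}
Assume $\AD$, and let $\leq$ be a jump reducibility. Every function $f\colon\cs\to\cs$ which is
invariant and regressive for $\leq$ either has constant degree on a cone or satisfies
$f(x)\equiv x$ on a cone. If $f$ is Borel and the members of $\cJ$ are total, the same holds
in $\ZFC$.
\end{theorem}

\begin{proof}
Repeat \S\ref{sec:proof} and the deduction at the end of \S\ref{sec:reg}, with $\leq$ in place of
$\leq_a$ and Definition~\ref{def:jr} in place of Lemma~\ref{lem:J}. An equation involving $J(y)$
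is now understood to assert that $J(y)$ is defined. Each of the two functions called $K$ then has
the form $J\circ H$ with $H\colon\cs\to\dom(J)$ continuous, and so has closed graph.
A total function with closed graph is Borel. So under the last hypothesis, Martin's theorem is
applied only to Borel sets.
\end{proof}

Let $\lambda\leq\omega_1^{CK}$ be an infinite ordinal closed under addition. Write $y\leq_\lambda x$
if $y\leq_T x^{(\gamma)}$ for some $\gamma<\lambda$. Thus $\leq_\omega$ is $\leq_a$.
Write $\leq_h$ for hyperarithmetic reducibility.

\begin{theorem}\label{thm:examples}
Each $\leq_\lambda$ is a jump reducibility, witnessed by a family of total functions.
Also $\leq_h$ is a jump reducibility.
\end{theorem}

\begin{proof}
We use standard facts on jump hierarchies from \cite{Sacks}. These give the closure properties
at the start of Definition~\ref{def:jr}.

Let $L$ be a wellorder on a subset of $\omega$, and let $x\in\cs$. There is a unique
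$v=\bigoplus_b v_b$ such that $v_b$ is identically $0$ for $b$ outside the field of $L$, and
\[
v_b=w(x\oplus v^{<b})
\]
for $b$ in the field of $L$. Here $v^{<b}$ is obtained from $v$ by replacing with zeros every column
whose index is not $L$-below $b$. Put $J_L(x)=x\oplus v$. Up to uniform Turing equivalence,
this is the jump hierarchy over $x$ along $L$. Since $w$ has closed graph, the conditions defining
$v$ are closed in $(L,x,v)$.

For $\leq_\lambda$, choose for each $\gamma<\lambda$ a computable wellorder $L$ of type $\gamma$
arising from an ordinal notation, and let $\cJ$ consist of the corresponding functions $J_L$.
Then (1) and (2) hold. For $H$ computable from $p$, the sets $N(\sigma,s)$ for $J_L\circ H$ are
uniformly $\Sigma^0_{\gamma+k}(p)$ for some finite $k$. The induction in Lemma~\ref{lem:J}(3),
continued along the notation, shows that $Q_{J_L\circ H}$ is $\Sigma^0_{\gamma+k}(p)$.
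Since $\lambda$ is a limit ordinal, (3) follows.

For $\leq_h$, let $\cJ$ have one member for each index $i$. It is defined at $x$ when $\Phi_i(x)$
codes a wellorder $L$, and its value there is $J_L(x)$. Then (1) is a standard characterization of
$\leq_h$, and (2) holds because $L$ depends continuously on $x$ on the domain.
Suppose $H\colon\cs\to\dom(J)$ is computable from $p$. Then $J\circ H$ is total and its graph is
arithmetical in $p$, so the sets $N(\sigma,s)$ are uniformly $\Delta^1_1(p)$.
If $A\subseteq\omega\times\cs$ is $\Sigma^1_1(p)$, then so is
$\{n\colon A_n\text{ is nonmeager}\}$, and likewise for $\Pi^1_1(p)$ \cite{Kechris73}.
Hence $Q_{J\circ H}$ is $\Delta^1_1(p)$, which is (3).
\end{proof}

So the regressive case of Martin's conjecture holds for every $\leq_\lambda$.
For $\leq_h$ we obtain a new proof of the theorem of Lutz \cite{Lutz}.

\section{Functions of Finite Rank}\label{sec:finite}

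We return to arithmetic reducibility and work in $\ZFC$. A function has \emph{finite rank} if for
some $n<\omega$ the preimage of every open set is $\boldsymbol{\Sigma}^0_n$.

\begin{corollary}\label{cor:finite}
If $f\colon\cs\to\cs$ is invariant and has finite rank, then either $f$ is constant on a cone
or $f(x)\equiv_a x$ on a cone.
\end{corollary}

\begin{proof}
There are $n$ and $p$ with $f(x)\leq_T(x\oplus p)^{(n)}$ for all $x$.
So $f$ is Borel, and $f(x)\leq_a x$ on the cone above $p$. Apply Theorem~\ref{thm:main}.
\end{proof}

By the theorem of Slaman and Steel \cite{MSS}, every countable Borel equivalence relation is Borel
reducible to $\equiv_a$. Corollary~\ref{cor:finite} shows that the reductions cannot always be
taken of finite rank, even for two disjoint copies of $\equiv_a$ itself.

\begin{corollary}
Define $E$ on $2\times\cs$ by $(i,x)\mathrel{E}(j,y)$ if and only if $i=j$ and $x\equiv_a y$.
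No reduction of $E$ to $\equiv_a$ has finite rank.
\end{corollary}

\begin{proof}
Suppose $g$ is such a reduction, and let $f_i(x)=g(i,x)$. Each $f_i$ is invariant and has finite
rank. It sends distinct degrees to distinct degrees, so it is not constant on a cone.
By Corollary~\ref{cor:finite}, $f_0(x)\equiv_a x\equiv_a f_1(x)$ on a cone.
But $(0,x)$ and $(1,x)$ are not $E$-equivalent.
\end{proof}

\section{Conclusion}

Under $\AD$, the regressive case of Martin's conjecture thus holds for Turing reducibility,
for hyperarithmetic reducibility, and for all the reducibilities $\leq_\lambda$ between them.
In the arithmetic degrees, every counterexample to the first part of the conjecture has
$f(x)$ incomparable with $x$ on a cone. One may ask how far from $x$ it has to be.

\begin{question}
Suppose $f$ is arithmetically invariant, is not constant on a cone, and satisfies
$x\not\leq_a f(x)$ on a cone. Must $x^{(\omega)}\leq_a f(x)\oplus x$ hold on a cone?
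\end{question}

For $\leq_a$, the second application of Martin's theorem in \S\ref{sec:proof} involves only Borel
sets, whatever $f$ is. Full determinacy is used only in Lemma~\ref{lem:cont}.
In view of \cite{CFJ}, it is natural to ask whether a more restrictive invariant form of determinacy
than theirs is enough.

\begin{question}
Does Theorem~\ref{thm:main} follow from Turing determinacy?
\end{question}

Our proof of Corollary~\ref{cor:finite} uses determinacy for Borel sets of unbounded finite rank,
even when $f$ is continuous.

\begin{question}
Is Corollary~\ref{cor:finite} provable in second order arithmetic?
\end{question}

\end{document}
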